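\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[square]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\openproof}{\renewcommand{\qedsymbol}{$\square$}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{numpar}[thm]{\P}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
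\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}

\title{Polish points and \v{C}ech homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Points cannot detect equivalences in an $\infty$-topos that is not hypercomplete, so the classical completeness theorems are unavailable there. We show that continuous families of points can: every countably presented $\infty$-topos embeds fully faithfully in the $\infty$-topos of sheaves on a Polish space. Compact spaces do not suffice. The same construction describes the \v{C}ech weak equivalences of simplicial presheaves on an arbitrary small site by a lifting property, which answers a question of Dugger, Hollander and Isaksen.
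\end{abstract}

\section*{Introduction}

Completeness theorems allow one to prove statements about sheaves by working with sets. Deligne showed that coherent toposes have enough points, and \citet{MR} showed the same for sheaves on a separable site. \citet{Low} made this into a method for homotopy theory. By a theorem of \citet{RR}, a weak homotopy equivalence of simplicial sets is a filtered colimit of finite ones, and Low deduced that weak equivalences of simplicial sheaves are classified by a presheaf topos. Countably many further covering axioms then give a separable site. Hence an assertion with weak equivalences among its hypotheses can be tested at the points of its universal example.

All of this concerns the homotopy theory of \citet{Jardine}, that is, hypercomplete $\infty$-toposes. A general $\infty$-topos, such as that of sheaves on the Hilbert cube, contains $\infty$-connective objects that are not terminal. These are invisible to points, even Boolean-valued ones, and the higher versions of the theorems of Deligne and Barr \citep[\S A.4]{SAG} accordingly assume hypercompleteness. Two problems result. The first is to find a completeness theorem that does without this assumption. The second was raised by \citet[Appendix A]{DHI}. They showed that localising simplicial presheaves at \v{C}ech covers need not give Jardine's theory, and asked for an explicit characterisation of the weak equivalences that it does give. As far as we know, the best answer available is that of \citet[\S 7.1]{HTT}, which treats the site of a paracompact space.

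We solve both problems by letting points depend continuously on a parameter in a metric space. For the first we follow Low's plan. We assemble an equivalence from finite pieces, observe that the pieces generate a presheaf $\infty$-topos, and recover the equivalence by imposing countably many covering axioms. The argument is arranged as follows:
\begin{itemize}
\item In \S 1, we isolate a class of fully faithful inverse image functors that is stable under localisation.
\item In \S 2, we compute the restriction of a sheaf on a metrisable space to a sublocale.
\item In \S 3, we cover every presheaf $\infty$-topos by a complete metric space.
\item In \S 4, we prove the completeness theorem: every separable $\infty$-topos is a full subcategory of the $\infty$-topos of sheaves on a Polish space, closed under limits, colimits and dependent products. We also show that locally compact spaces are not enough.
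\item In \S 5, we characterise the \v{C}ech weak equivalences on any small site. On a separable site they are the maps whose realisations over one explicit Polish space are fibrewise homotopy equivalences.
\end{itemize}

The construction in \S 3 descends from the covers of ordinary toposes by locales and spaces due to \citet{Diaconescu}, \citet{JM} and \citet{BM}, and from the comparison of posets with polyhedra due to \citet{McCord}. The results for toposes just mentioned concern sheaves of sets and cohomology, so they do not reach $\infty$-connective objects. That the usual flatness conditions are likewise insufficient without hypercompleteness was observed by \citet{RS}.

Some countability hypothesis is unavoidable in \S 4, since there are non-trivial locales without points. We do not determine whether compact Hausdorff spaces suffice for \emph{coherent} $\infty$-toposes. We use the language of \citep{HTT} throughout, and the symbol $\square$ indicates a result quoted from the literature.

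\section{Covers}

Let $\cS$ be the $\infty$-category of spaces. For a small $\infty$-category $\cC$, we write $[\cC,\cS]$ for the functor $\infty$-category and $h_c$ for $\Map(c,-)$. We begin by recalling how left exact localisations are generated.

\begin{thm}[Anel--Biedermann--Finster--Joyal]
\label{thm:abfj}
Let $\Sigma$ be a set of morphisms in an $\infty$-topos $\cX$. There is an accessible left exact localisation $\cX \to \cX[\Sigma^{-1}]$ that is universal among inverse image functors inverting $\Sigma$. The class $\overline{\Sigma}$ of morphisms it inverts is the smallest strongly saturated class containing all base changes of the members of $\Sigma$ and of their iterated diagonals.
\end{thm}
\begin{proof} \openproof
This is the main theorem of \citep{ABFJ}.
\end{proof}

The diagonals can be omitted when $\Sigma$ consists of monomorphisms. By universality of colimits, it is also enough to take base changes to a class of objects that generates $\cX$ under colimits.

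\begin{dfn}
A \textbf{cover} is a geometric morphism $p : \cY \to \cX$ such that $p^*$ is fully faithful and has a left adjoint $p_!$ satisfying the \textbf{projection formula}: for all $G \to p^*Z$ in $\cY$ and all $B \to Z$ in $\cX$, the comparison
\[
p_!\left(G \times_{p^*Z} p^*B\right) \longrightarrow p_!G \times_Z B
\]
is an equivalence.
\end{dfn}

\begin{remark}
\label{rem:covers}
These are the connected and locally contractible morphisms; see \citep{MW}. They are closed under composition. The inverse image functor of a cover preserves all limits, and passing to right adjoints in the projection formula shows that it preserves dependent products.

Both sides of the projection formula preserve colimits in $G$, so it may be checked for $G$ in a generating class. Pulling $B$ back to $p_!G$, we may further assume that $Z = p_!G$. The formula then says that the induced functor $\cX_{/p_!G} \to \cY_{/G}$ is fully faithful.
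\end{remark}

\begin{lem}
\label{lem:localise}
Let $p : \cY \to \cX$ be a cover, and let $\Sigma$ and $\Theta$ be sets of morphisms in $\cX$ and $\cY$ respectively.
\begin{enumerate}[(i)]
\item If $p^*\Sigma \subseteq \overline{\Theta}$ and $p_!\overline{\Theta} \subseteq \overline{\Sigma}$, then $p$ induces a cover $\cY[\Theta^{-1}] \to \cX[\Sigma^{-1}]$.
\item These hypotheses hold when $\Theta = p^*\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). The universal property gives $p^*\overline{\Sigma} \subseteq \overline{\Theta}$. Hence $p_!$ and $p^*$ descend to the localisations, together with the unit and the invertible counit, and $p^*$ remains left exact. Any diagram $G \to p^*Z \leftarrow p^*B$ in the localisations is the image of such a diagram upstairs: regard $Z$ and $B$ as objects of $\cX$, and pull $G$ back along the map from $p^*Z$ to its localisation. So the projection formula descends as well.

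\bigskip\noindent
(ii). The morphisms that $p_!$ sends into $\overline{\Sigma}$ form a strongly saturated class. An iterated diagonal of a member of $\Theta$ has the form $p^*w$ with $w \in \overline{\Sigma}$, and by the projection formula $p_!$ sends base changes of $p^*w$ to base changes of $w$. Now apply Theorem~\ref{thm:abfj}.
\end{proof}

\section{Sheaves on metrisable spaces}

\begin{numpar}
\label{par:dense}
Let $P$ be a topological space with frame of open sets $\cO(P)$, and let $\Theta$ be a set of inclusions $U \subseteq V$ of open sets. Call an open set $H$ \textbf{saturated} if, for every such inclusion and every open $G$,
\[
G \cap U \subseteq H \quad \text{implies} \quad G \cap V \subseteq H .
\]
Let $jW$ be the least saturated open set containing $W$. The saturated open sets form the quotient $\Omega$ of $\cO(P)$ by the relations $U = V$, and $j$ is the quotient map. An open subset $W' \subseteq W$ is \textbf{$\Theta$-dense} in $W$ if $jW' = jW$.

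Geometric morphisms $\cY \to \Shv(\Omega)$ correspond to frame homomorphisms from $\Omega$ to the subterminal objects of $\cY$ \citep[\S 6.4.5]{HTT}. It follows that $\Shv(P)[\Theta^{-1}] \simeq \Shv(\Omega)$, and that this is also the localisation generated by all $\Theta$-dense inclusions. The latter are stable under intersection with open sets. So by Theorem~\ref{thm:abfj}, the local objects are the sheaves that invert $\Theta$-dense inclusions.
\end{numpar}

The next lemma is the familiar Baire category argument; compare \citep{FG}.

\begin{lem}
\label{lem:baire}
Let $P$ be a Polish space and let $\Theta$ consist of countably many inclusions $U_n \subseteq V_n$. Then
\[
P_\Theta = \bigcap_n \bigl(U_n \cup (P \setminus V_n)\bigr)
\]
is a Polish space, $\Omega \cong \cO(P_\Theta)$, and $\Shv(P)[\Theta^{-1}] \simeq \Shv(P_\Theta)$.
\end{lem}
\begin{proof}
The subspace $P_\Theta$ is a $G_\delta$, hence Polish. The surjection $\cO(P) \to \cO(P_\Theta)$ factors through $\Omega$, so it suffices to show that $G \cap P_\Theta \subseteq H$ implies $G \subseteq jH$ for open $G$ and $H$.

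Let $K = P \setminus jH$, and let $O_n$ be the interior in $K$ of $K \cap (U_n \cup (P \setminus V_n))$. Suppose that an open set $W$ meets $K$. If $W \cap V_n$ misses $K$, then $W \cap K \subseteq O_n$. Otherwise $W \cap U_n$ meets $K$, because $jH$ is saturated. In both cases $W$ meets $O_n$, so $O_n$ is dense in $K$. By Baire's theorem, $K \cap P_\Theta$ is dense in $K$. Since $G$ misses $K \cap P_\Theta$, it misses $K$.
\end{proof}

In general, localising a sheaf takes a transfinite iteration. Over a metrisable space, one step is enough. The reduction to binary and disjoint covers in the proof below is standard; see \citep{Pavlov}.

\begin{prop}
\label{prop:one.step}
Let $P$ be a metrisable space, let $\Theta$ be any set of inclusions of open sets, and let $A$ be a sheaf on $P$. The reflection of $A$ into $\Shv(P)[\Theta^{-1}]$ is given by
\[
A^\sharp(W) = \varinjlim_{W'} A(W'),
\]
where the colimit is over the $\Theta$-dense open subsets of $W$, and is filtered.
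\end{prop}
\begin{proof}
The presheaf $A^\sharp$ is obtained by left Kan extension along $j : \cO(P) \to \Omega$ followed by restriction. It is therefore the reflection of $A$ into the \emph{presheaves} that invert dense inclusions, and we need only show that it is a sheaf.

First, let $W$ be the disjoint union of open sets $W_i$. A dense open subset of $W$ is the same as a family of dense open subsets of the $W_i$. Products distribute over filtered colimits in $\cS$, so $A^\sharp(W) \simeq \prod_i A^\sharp(W_i)$.

Next, let $W = W_1 \cup W_2$, and consider pairs $(W_1', W_2')$ with $W_i'$ dense in $W_i$. Clearly every dense open subset of $W$, $W_1$ or $W_2$ contains a set of the form $W_1' \cup W_2'$, $W_1'$ or $W_2'$ respectively. We claim that every dense open $G \subseteq W_1 \cap W_2$ contains some $W_1' \cap W_2'$. Since $W$ is normal, it is the union of relatively closed sets $K_1 \subseteq W_1$ and $K_2 \subseteq W_2$. Put $Z = (W_1 \cap W_2) \setminus G$ and
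\[
W_1' = W_1 \setminus (Z \cap K_2), \qquad W_2' = W_2 \setminus (Z \cap K_1).
\]
These sets are open, and $W_1' \cap W_2' = G$. Moreover $W_1'$ contains $G \cup (W_1 \setminus K_2)$, which is dense in $(W_1 \cap W_2) \cup (W_1 \setminus K_2) = W_1$, and similarly for $W_2'$. This proves the claim. Thus the Mayer--Vietoris square for $A^\sharp$ is a filtered colimit of Mayer--Vietoris squares for $A$, and so it is a pullback.

Disjoint covers and binary covers are stable under intersection with open sets. By Theorem~\ref{thm:abfj}, $A^\sharp$ is a sheaf for the Grothendieck topology they generate. It remains to see that this topology contains every open cover of an open set $W$. By Stone's theorem, the cover has a $\sigma$-discrete open refinement, so we may assume that it is a countable cover $(G_n)$. Choose a locally finite partition of unity $(\varphi_n)$ subordinate to it, and let $g = \sum_n n\varphi_n$. Then $W$ is the union of the two open sets
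\[
\coprod_{k \ge 0} g^{-1}(2k-1, 2k+1) \qquad \text{and} \qquad \coprod_{k \ge 0} g^{-1}(2k, 2k+2),
\]
and each summand is covered by finitely many of the $G_n$.
\end{proof}

\section{Presheaves and metric spaces}

We cover a presheaf $\infty$-topos in two stages, first by a poset and then by a space. The first stage is a variant of the last vertex map; compare \citep[\S 7.3]{Cisinski}.

\begin{dfn}
Let $K$ be a simplicial set. The poset $D(K)$ consists of the pairs $(I,\sigma)$, where $I \subseteq \NN$ is finite and non-empty and $\sigma : \Delta^I \to K$ is a simplex. We put $(I,\sigma) \le (J,\tau)$ if $I \subseteq J$ and $\tau$ restricts to $\sigma$. The \textbf{last vertex map} $u : D(K) \to K$ sends a chain $(I_0,\sigma_0) \le \dots \le (I_n,\sigma_n)$ to the composite of $\sigma_n$ with $k \mapsto \max I_k$.
\end{dfn}

Here, and below, we identify a poset with its nerve.

\begin{lem}
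\label{lem:last.vertex}
For every simplicial set $K$, the functor $u^* : [K,\cS] \to [D(K),\cS]$ is fully faithful.
\end{lem}
\begin{proof}
As a functor to simplicial sets, $D$ preserves colimits and monomorphisms. So both sides turn the skeletal filtration of $K$ into limits of $\infty$-categories. A limit of fully faithful functors is fully faithful, so by induction on dimension we may assume that $K = \Delta^n$.

It suffices to show that the counit $u_!u^*h_j \to h_j$ is an equivalence for each $j \in [n]$. Its domain has as value at $k$ the classifying space of the poset
\[
\{d \in D(\Delta^n) \mid j \le u(d) \le k\}.
\]
This is empty if $j > k$. If $j \le k$, deleting the vertices with value less than $j$ gives a deformation retraction onto the poset of non-empty finite chains in $\NN \times \{j,\dots,k\}$, where $(i,a) < (i',a')$ means that $i < i'$ and $a \le a'$. That is the barycentric subdivision of a directed poset, so it is contractible.
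\end{proof}

\begin{prop}
\label{prop:poset.cover}
For every small $\infty$-category $\cC$, the functor $u^*$ is the inverse image of a cover $[D(\cC),\cS] \to [\cC,\cS]$.
\end{prop}
\begin{proof}
Let $d = (I,\sigma)$, so that $u_!h_d = h_{u(d)}$. By Lemma~\ref{lem:last.vertex} and Remark~\ref{rem:covers}, it remains to show that the induced functor between the slices over $h_{u(d)}$ and $h_d$ is fully faithful.

Let $K = \cC_{\sigma/}$. The restriction $K \to \cC_{u(d)/}$ is a trivial fibration. Thus $K \to \cC$ is the left fibration classified by $h_{u(d)}$, and the degenerate extension of $\sigma$ is an initial object $k_0$ of $K$. Define $v : D(\cC)_{d/} \to K$ as follows. A chain $(J_0,\tau_0) \le \dots \le (J_n,\tau_n)$ goes to the composite of $\tau_n$ with the map $\Delta^I \star \Delta^n \to \Delta^{J_n}$ that is the inclusion on $I$ and sends $k \in [n]$ to $\max J_k$. Then $v$ lies over $u$ and $v(d) = k_0$, so the functor between slices is $v^*$.

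Let $D' \subseteq D(\cC)_{d/}$ consist of the $(J,\tau)$ for which all elements of $J \setminus I$ exceed $\max I$. Deleting the other elements of $J \setminus I$ defines a right adjoint $r$ to the inclusion of $D'$. Hence $r^*$ is fully faithful. Moreover $v = v' \circ r$, where $v'$ is the restriction of $v$ to $D'$.

After shifting indices, $D'$ is $D(K)$ with a least element adjoined, and $v'$ extends the last vertex map $u_K$ of $K$. So for $G, H \in [K,\cS]$,
\[
\Map(v'^*G, v'^*H) \simeq \Map(u_K^*G, u_K^*H) \times_{\Map(G(k_0),\, \varprojlim u_K^*H)} \Map(G(k_0), H(k_0)).
\]
By Lemma~\ref{lem:last.vertex}, the map $H(k_0) \simeq \varprojlim H \to \varprojlim u_K^*H$ is an equivalence, and the right-hand side is therefore $\Map(G,H)$. Thus $v'^*$ is fully faithful.
\end{proof}

\begin{numpar}
\label{par:space}
Let $\Pi$ be a poset and put $\cK = D(\Pi)$. An element of $\cK$ is determined by its vertices, so we regard it as a finite subset of $\NN \times \Pi$. In this way $\cK$ is the poset of simplices of a simplicial complex.

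Let $H = \{0\} \cup ((0,1] \times \Pi)$ be the metric hedgehog: the distance between two points of heights $a$ and $b$ is $|a-b|$ if they lie on the same spine and $a+b$ otherwise. The \textbf{support} of $t \in H^\NN$ is the set of pairs $(i,x)$ such that $t_i$ lies on the spine $(0,1] \times \{x\}$. Let $P(\Pi) \subseteq H^\NN$ consist of those $t$ whose support is non-empty and has all its non-empty finite subsets in $\cK$. This is an open subset of a closed subset of $H^\NN$. Hence it is completely metrisable, and it is Polish if $\Pi$ is countable. For a finite set $s \subseteq \NN \times \Pi$, consider the open set
\[
U_s = \{t \in P(\Pi) \mid s \subseteq \supp t\}.
\]
\end{numpar}

\begin{prop}
\label{prop:metric.cover}
There is a cover $q : \Shv(P(\Pi)) \to [\cK,\cS]$ with $q^*h_s = U_s$ for all $s \in \cK$.
\end{prop}
\begin{proof}
Write $P = P(\Pi)$. We construct $q^*$, then $q_!$, and then the adjunction.

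Let $\cR$ be the poset of all finite subsets of $\NN \times \Pi$. The assignment $s \mapsto U_s$ is a left exact functor $\cR\op \to \Shv(P)$, so it extends to an inverse image functor $[\cR,\cS] \to \Shv(P)$ \citep[Proposition 6.1.5.2]{HTT}. This inverts the monomorphisms
\[
\emptyset \to h_s \quad (s \ne \emptyset,\ s \notin \cK), \qquad\qquad \bigcup_{s \ne \emptyset} h_s \to h_\emptyset .
\]
A functor $F$ is local for them precisely when $F(s)$ is contractible for all non-empty $s \notin \cK$ and $F(\emptyset) \simeq \varprojlim_{s \ne \emptyset} F(s)$, that is, when $F$ is a right Kan extension from $\cK$. So the localisation at these maps is restriction to $\cK$, which is left exact. This gives $q^*$.

For $r \in \cK$, let $P_r = \{t \in P \mid \supp t \subseteq r\}$, which is homeomorphic to $[0,1]^r \setminus \{0\}$. For an open set $W$, define
\[
(q_!W)(r) = \Sing(W \cap P_r).
\]
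Singular complexes satisfy codescent for open covers \citep[Theorem A.3.1]{HA}, and colimits in $[\cK,\cS]$ are componentwise. Hence $q_!$ extends to a colimit-preserving functor $\Shv(P) \to [\cK,\cS]$.

A \emph{box of type $s$}, where $s \in \cK$, is a set $P \cap \prod_i W_i$ of the following form. If $(i,x) \in s$, then $W_i$ is a non-empty relatively open interval in the spine $(0,1] \times \{x\}$. The remaining $W_i$ are open balls about $0$, and almost all of them equal $H$. For such a box $W$, the set $W \cap P_r$ is non-empty and convex if $s \subseteq r$, and empty otherwise. Therefore
\[
q_!W \simeq h_s .
\]
Each $P_r$ is convex, so also $q_!P \simeq 1$.

The boxes, together with $\emptyset$ and $P$, form a basis $\mathcal{B}$ closed under finite intersections. Thus $\Shv(P)$ is a localisation of presheaves on $\mathcal{B}$ \citep[\S 6.4.5]{HTT}, and transformations between colimit-preserving functors on $\Shv(P)$ are the same as transformations between their restrictions to $\mathcal{B}$. The inclusions $W \subseteq U_s = q^*q_!W$ accordingly define a unit $\id \to q^*q_!$. Since $U_s$ is itself a box of type $s$, we likewise have an invertible counit $q_!q^* \to \id$. The triangle identities hold because $q_!$ and $q^*$ send the respective generators to subterminal objects.

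Finally, let $W$ be a box of type $s$. The slice of $[\cK,\cS]$ over $h_s$ is generated under colimits by the $h_{s'}$ with $s' \supseteq s$. For these, $W \cap U_{s'}$ is a box of type $s'$, so $q_!(W \cap U_{s'}) \simeq h_{s'}$. By Remark~\ref{rem:covers}, this proves the projection formula.
\end{proof}

\begin{cor}
\label{cor:presheaf.cover}
For every small $\infty$-category $\cC$, there is a cover
\[
\Shv\bigl(P(D(\cC))\bigr) \to [\cC,\cS].
\]
If $\cC$ has countably many simplices, then $P(D(\cC))$ is Polish.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:poset.cover} to $\cC$ and to $D(\cC)$, and then Proposition~\ref{prop:metric.cover} to $D(\cC)$.
\end{proof}

\section{Completeness}

A space or an $\infty$-category is \textbf{countable} if it has a model with countably many simplices. For an $\infty$-category, this means that it has countably many equivalence classes of objects and that its mapping spaces are countable \citep[\S 5.4.1]{HTT}. A functor to $\cS$ is countable if its values are.

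\begin{dfn}
An $\infty$-topos is \textbf{separable} if it is equivalent to $[\cC,\cS][\Sigma^{-1}]$, where $\cC$ is a countable $\infty$-category and $\Sigma$ is a countable set of morphisms between countable functors.
\end{dfn}

\begin{example}
\label{ex:separable}
Sheaves on a countable $\infty$-category, for a topology generated by countably many sieves, form a separable $\infty$-topos. The Hilbert cube has such a site: take the rational boxes, each covered by the boxes whose closures it contains, and add the finite covers. Every Polish space is a $G_\delta$ in the Hilbert cube, so its $\infty$-topos is separable by Lemma~\ref{lem:baire}.

The members of $\Sigma$ need not be monomorphisms. For instance, the $n$-excisive functors from finite pointed spaces to $\cS$ form a left exact localisation \citep[Theorem 6.1.1.10]{HA}, which is generated by one morphism for each strongly cocartesian $(n+1)$-cube. So they too form a separable $\infty$-topos.
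\end{example}

Corollary~\ref{cor:presheaf.cover} reduces us to a localisation of $\Shv(P)$, but such a localisation need not come from a subspace. We must first replace the condition `$f$ is invertible' by covering axioms. This is the step at which \citet{Low} approximates $f$ by weak equivalences of finite simplicial sets. We use finite subcomplexes equipped with a solution of their lifting problem instead, since the solutions themselves have to be remembered coherently.

\begin{prop}
\label{prop:finite.pieces}
Let $\cA$ be a countable poset and let $f : X \to Y$ be a morphism between countable functors $\cA \to \cS$. There exist a countable $\infty$-category $\cE$, a countable set $\Theta$ of morphisms between subterminal objects of $[\cE,\cS]$, and a cover
\[
[\cE,\cS][\Theta^{-1}] \to [\cA,\cS][f^{-1}].
\]
\end{prop}
\begin{proof}
\emph{A strict model.} By rectification \citep[Proposition 4.2.4.4]{HTT} and passage to countable subdiagrams, we may represent $f$ by a transformation of diagrams of countable simplicial sets. Using the mapping cylinder, we may take it to be injective. Let $M \subseteq L$ be the Bousfield--Kan homotopy colimits of its domain and codomain, and let $L(a) \subseteq L$ be the homotopy colimit over the elements below $a$. Then $L$ is countable, $L(a)$ increases with $a$, and $f$ is equivalent to the family of inclusions $M \cap L(a) \subseteq L(a)$.

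\bigskip\noindent
\emph{The finite pieces.} Let $T$ be the poset of pairs $(a,F)$, where $F$ is a finite, possibly empty, subcomplex of $L(a)$. Each pair gives a square in $\cS$, and we write $\Lambda_F(a)$ for its space of diagonal fillers:
\[
\begin{tikzcd}
M \cap F \dar \rar & X(a) \dar{f} \\
F \rar \urar[dashed]{\lambda} & Y(a)
\end{tikzcd}
\]
A filler is an extension along an inclusion $\Delta^1 \times \Delta^1 \subseteq \Delta^3$. So we define
\[
\cE = T \times_{[\Delta^1 \times \Delta^1,\, \cS]} [\Delta^3, \cS].
\]
Its objects are triples $e = (a,F,\lambda)$ with $\lambda \in \Lambda_F(a)$. Let $e' = (a',F',\lambda')$ be another. A $3$-simplex in $\cS$ consists of two arrows and a map from the target of the first to the source of the second. Computing mapping spaces from this description, we find:
\begin{itemize}
\item[($*$)] $\Map(e,e')$ is empty unless $a \le a'$ and $F \subseteq F'$. In that case it is the space of paths in $\Lambda_F(a')$ from the image of $\lambda$ to the restriction of $\lambda'$.
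\end{itemize}
Countable spaces are closed under finite limits, so $\cE$ is countable.

By ($*$), the projection $\pi : \cE \to \cA$ is a cocartesian fibration. Its fibre $\cE_a$ is a right fibration over the poset of finite subcomplexes of $L(a)$, with fibres $\Lambda_F(a)$. The left adjoint $\pi_!$ of $\pi^*$ is therefore computed by colimits over the $\cE_a$ \citep[Proposition 4.3.3.10]{HTT}. Since colimits in $\cS$ are universal, $\pi_!$ satisfies the projection formula.

Fix a finite subcomplex $F \subseteq L$. Let $V_F$ be the subterminal object of $[\cA,\cS]$ given by the condition $F \subseteq L(a)$. Let $U_F \subseteq \pi^*V_F$ be the subterminal object of $[\cE,\cS]$ supported on the triples whose subcomplex contains $F$. We take
\[
\Theta = \{U_F \to \pi^*V_F \mid F \subseteq L \text{ finite}\}.
\]

Extend $\Lambda_F$ to a functor on $\cA$ by making it empty outside $V_F$. Then $\Lambda_F \to V_F$ is a base change of
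\[
X^F \to X^{M \cap F} \times_{Y^{M \cap F}} Y^F .
\]
These cotensors are finite limits, so
\begin{equation}
\label{eq:fillers}
\Lambda_F \to V_F \text{ is inverted in } [\cA,\cS][f^{-1}].
\end{equation}
Restriction of fillers defines a morphism $U_F \to \pi^*\Lambda_F$. Its transpose is an equivalence,
\begin{equation}
\label{eq:pushforward}
\pi_!U_F \simeq \Lambda_F ,
\end{equation}
as we may check componentwise. Indeed, if $F \subseteq L(a)$, then $(\pi_!U_F)(a)$ is the classifying space of a right fibration over a poset with least element $F$, and this retracts by restriction onto the fibre $\Lambda_F(a)$. Otherwise both sides are empty. Taking $F = \emptyset$ gives $\pi_!1 \simeq 1$, so $\pi^*$ is fully faithful by the projection formula. Thus $\pi^*$ is the inverse image of a cover. We now verify the two hypotheses of Lemma~\ref{lem:localise}.

\bigskip\noindent
\emph{The axioms $\Theta$ force $f$ to be invertible.} Let $X'$ and $Y'$ be the functors on $\cE$ that send $(a,F,\lambda)$ to $M \cap F$ and $F$ respectively. The morphism $Y' \to \pi^*Y$ is the geometric realisation of a morphism of simplicial objects. In degree $n$ this is the coproduct, over the $n$-simplices $x$ of $L$, of the morphisms $U_{\langle x \rangle} \to \pi^*V_{\langle x \rangle}$, where $\langle x \rangle$ is the subcomplex generated by $x$. Hence $Y' \to \pi^*Y$ lies in $\overline{\Theta}$. The same argument with simplices of $M$ shows that $X' \to \pi^*X$ lies in $\overline{\Theta}$. By the definition of $\cE$, these two morphisms are composites in a sequence
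\[
X' \longrightarrow Y' \longrightarrow \pi^*X \xrightarrow{\ \pi^*f\ } \pi^*Y .
\]
The 2-out-of-6 property gives $\pi^*f \in \overline{\Theta}$.

\bigskip\noindent
\emph{They force nothing more.} By Theorem~\ref{thm:abfj}, it suffices to show that $\pi_!$ sends each base change $h_e \times U_G \to h_e$ to a morphism inverted in $[\cA,\cS][f^{-1}]$, where $e = (a,F,\lambda)$ and $G \subseteq L(a)$ is finite. Regard $\lambda$ as a morphism $h_a \to \Lambda_F$. Then ($*$) says that
\[
h_e \simeq U_F \times_{\pi^*\Lambda_F} \pi^*h_a ,
\qquad \text{whence} \qquad
h_e \times U_G \simeq U_{F \cup G} \times_{\pi^*\Lambda_F} \pi^*h_a .
\]
By \eqref{eq:pushforward} and the projection formula, the image of our morphism under $\pi_!$ is
\[
\Lambda_{F \cup G} \times_{\Lambda_F} h_a \longrightarrow h_a .
\]
This is a base change of $\Lambda_{F \cup G} \times h_a \to \Lambda_F \times h_a$. Since $h_a \subseteq V_{F \cup G} \subseteq V_F$, both of those objects become equivalent to $h_a$ in the localisation, by \eqref{eq:fillers}.
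\end{proof}

We can now prove the completeness theorem.

\begin{thm}
\label{thm:main}
For every separable $\infty$-topos $\cX$, there exist a Polish space $P$ and a cover $\Shv(P) \to \cX$. In particular, $\cX$ is equivalent to a full subcategory of $\Shv(P)$ that is closed under limits, colimits and dependent products.
\end{thm}
\begin{proof}
Write $\cX = [\cC,\cS][\Sigma^{-1}]$, where $\cC$ has countably many simplices. Each member of $\Sigma$ is a base change of the coproduct $g$ of all of them, so $\cX = [\cC,\cS][g^{-1}]$. Put $\cA = D(\cC)$ and $f = u^*g$. Proposition~\ref{prop:poset.cover}, Lemma~\ref{lem:localise} and Proposition~\ref{prop:finite.pieces} give covers
\[
[\cE,\cS][\Theta^{-1}] \to [\cA,\cS][f^{-1}] \to \cX .
\]
By Corollary~\ref{cor:presheaf.cover}, there is a cover $p : \Shv(P_0) \to [\cE,\cS]$ with $P_0$ Polish. By Lemma~\ref{lem:localise} again, it induces a cover
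\[
\Shv(P_0)[(p^*\Theta)^{-1}] \to [\cE,\cS][\Theta^{-1}].
\]
But $p^*\Theta$ is a countable set of inclusions of open sets. So by Lemma~\ref{lem:baire}, the domain is the $\infty$-topos of sheaves on a Polish subspace of $P_0$. Compose the three covers and apply Remark~\ref{rem:covers}.
\end{proof}

A countable $\cC$ and a countable $\Sigma$ may be regarded as a geometric theory, whose models in $\cY$ are the inverse image functors $[\cC,\cS] \to \cY$ that invert $\Sigma$. The theorem then takes the following form.

\begin{cor}
Let $\cC$ and $\Sigma$ present a separable $\infty$-topos, and let $g$ be any morphism in $[\cC,\cS]$. If $g$ is inverted by every model in sheaves on a Polish space, then it is inverted by every model in every $\infty$-topos.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, the universal model inverts $g$.
\end{proof}

One might hope to use only the Hilbert cube, or at least only compact spaces. This is not possible. The space below is built in the same way as the totally disconnected infinite-dimensional spaces of \citet{RSW}.

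\begin{prop}
There exist a separable $\infty$-topos $\cX$ and a non-terminal object of $\cX$ that is sent to a terminal object by the inverse image of every geometric morphism $\Shv(K) \to \cX$ with $K$ locally compact Hausdorff.
\end{prop}
\begin{proof}
Let $Q$ be the Hilbert cube. There is an $\infty$-connective sheaf on $Q$ whose space of global sections is not connected \citep[Counterexample 6.5.4.8]{HTT}. The sheaf $A$ of paths between two sections in different components is $\infty$-connective and has no global section.

Let $\Gamma \subseteq [0,1]$ be the Cantor set, and let $\rho : \Gamma \times Q \to \Gamma$ be the projection. Choose a closed subset of $\Gamma \times (\Gamma \times Q)$ whose slices $Z_\gamma$ include every closed subset of $\Gamma \times Q$ \citep[Theorem 22.3]{Kechris}. The set
\[
G = \{(\gamma,x) \mid (\gamma,x) \in Z_\gamma\}
\]
is compact and non-empty, so there is a continuous surjection $\theta : \Gamma \to G$. In each non-empty fibre of $\rho : G \to \Gamma$, choose the point $z$ for which $\min \theta^{-1}(z)$ is least. Let $P$ be the set of chosen points. With $G_r = \theta(\Gamma \cap [0,r])$, we have
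\[
G \setminus P = \bigcup_{r \in \mathbb{Q}} (G \setminus G_r) \cap \rho^{-1}\rho(G_r).
\]
This is an $F_\sigma$, so $P$ is a $G_\delta$ in $\Gamma \times Q$. Put $\cX = \Shv(P)$, which is separable by Example~\ref{ex:separable}, and let $A_P$ be the pullback of $A$ to $P$.

Suppose that $A_P$ has a global section. By Lemma~\ref{lem:baire} and Proposition~\ref{prop:one.step}, the pullback of $A$ to $\Gamma \times Q$ has a section over some open set $W \supseteq P$. The complement of $W$ is $Z_\gamma$ for some $\gamma$. If $Z_\gamma$ met $\{\gamma\} \times Q$, then it would contain the chosen point over $\gamma$, which lies in $W$. So $\{\gamma\} \times Q \subseteq W$, and $A$ has a global section, a contradiction. Thus $A_P$ is not terminal.

On the other hand, $\rho$ is injective on $P$, so every compact subspace of $P$ embeds in $\Gamma$. Such a subspace has covering dimension at most $0$, so its $\infty$-topos is hypercomplete \citep[Theorem 7.2.3.6 and Corollary 7.2.1.12]{HTT}, and $A_P$ is terminal on it. A geometric morphism $\Shv(K) \to \Shv(P)$ comes from a continuous map, and this locally factors through a compact subspace of $P$.
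\end{proof}

\section{\v{C}ech homotopy theory}

\begin{numpar}
In this section $(\cC,J)$ is an ordinary small site. We do not assume that $\cC$ has finite limits, and there is no restriction on its cardinality. A \textbf{\v{C}ech weak equivalence} of simplicial presheaves is a weak equivalence in the left Bousfield localisation of the projective model structure at the covering sieves \citep[Appendix A]{DHI}. Equivalently, it is a morphism that becomes invertible in the $\infty$-topos $\Shv(\cC,J)$.
\end{numpar}

For a space $E$ over $P$ and an open set $W \subseteq P$, let $\Sing_P(E)(W)$ be the Kan complex whose $n$-simplices are the maps $W \times |\Delta^n| \to E$ over $P$. The functor $\Sing_P$ takes values in simplicial presheaves on $\cO(P)$, and it has a left adjoint, called realisation.

\begin{thm}[Lurie]
\label{thm:lurie}
Let $P$ be a metrisable space. The associated sheaf of a projectively cofibrant simplicial presheaf on $\cO(P)$ is obtained by applying $\Sing_P$ to its realisation. A morphism of such presheaves becomes invertible in $\Shv(P)$ if and only if its realisation is a homotopy equivalence over $P$.
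\end{thm}
\begin{proof} \openproof
See \citep[\S\S 7.1.2--7.1.4]{HTT}. Every open subset of $P$ is a paracompact $F_\sigma$.
\end{proof}

\begin{numpar}
\label{par:site}
Apply \P\,\ref{par:space} to the poset $D(\cC\op)$, obtaining a poset of simplices $\cK$ and a complete metric space $P$. Concretely, a point of $P$ is a sequence of weights in $[0,1]$, not all zero, in which each non-zero weight is labelled by a finite indexed string of composable arrows of $\cC$. Each label is required to be a face of the later ones. Let $c : \cK \to \cC\op$ be the composite of the two last vertex maps. An inclusion $s \subseteq s'$ then gives a morphism $c(s') \to c(s)$ in $\cC$.

For $s \in \cK$ and a covering sieve $S$ on $c(s)$, put
\[
U_{s,S} = \bigcup \bigl\{ U_{s'} \bigm| s' \supseteq s \text{ and } c(s') \to c(s) \text{ is in } S \bigr\}.
\]
Let $\Theta_J$ be the set of all the inclusions $U_{s,S} \subseteq U_s$. We say \textbf{$J$-dense} for $\Theta_J$-dense, in the sense of \P\,\ref{par:dense}. Let $P_J$ be the subspace of those $t \in P$ that lie in $U_{s,S}$ whenever they lie in $U_s$.

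The \textbf{realisation} $|X| \to P$ of a simplicial presheaf $X$ on $\cC$ is the quotient of
\[
\coprod_{n \ge 0} \ \coprod_{s_0 \subseteq \dots \subseteq s_n} \ \coprod_{x \in X(c(s_0))_n} U_{s_n} \times |\Delta^n|
\]
by the usual face and degeneracy identifications. Replacing each $U_s$ by $U_s \cap P_J$ gives a space $|X|_J$ over $P_J$.
\end{numpar}

\begin{thm}
\label{thm:cech}
For a morphism $f : X \to Y$ of simplicial presheaves on a small site $(\cC,J)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $f$ is a \v{C}ech weak equivalence.
\item For every open $W \subseteq P$, every $n \ge 0$, and every commutative square of spaces over $P$
\[
\begin{tikzcd}
W \times |\partial\Delta^n| \dar[hookrightarrow] \rar{x} & {|X|} \dar{|f|} \\
W \times |\Delta^n| \rar[swap]{y} & {|Y|}
\end{tikzcd}
\]
there exist a $J$-dense open subset $W' \subseteq W$ and a map $z : W' \times |\Delta^n| \to |X|$ over $P$ such that $z$ agrees with $x$ on $W' \times |\partial\Delta^n|$ and $|f| \circ z$ is homotopic to the restriction of $y$, over $P$ and relative to $W' \times |\partial\Delta^n|$.
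\end{enumerate}
If $\cC$ is countable and $J$ is generated by countably many sieves, then $P_J$ is Polish, and these conditions are also equivalent to:
\begin{enumerate}[(i), start=3]
\item $|f|_J : |X|_J \to |Y|_J$ is a homotopy equivalence over $P_J$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $p : \Shv(P) \to [\cC\op,\cS]$ be the cover of Corollary~\ref{cor:presheaf.cover}, so that $p^* = q^*c^*$. A morphism of $[\cK,\cS]$ is inverted by an inverse image functor if and only if all its base changes to the objects $h_s$ are. Apply $c^*$ to a covering sieve and form such a base change. The result is the subobject of $h_s$ determined by a covering sieve $S$ on $c(s)$, and $q^*$ sends it to $U_{s,S} \subseteq U_s$. All members of $\Theta_J$ arise in this way. So by Lemma~\ref{lem:localise}, we have a cover
\[
\Shv(P)[\Theta_J^{-1}] \to \Shv(\cC,J).
\]
Its inverse image functor is conservative. Hence (i) holds if and only if $p^*f$ becomes invertible in $\Shv(P)[\Theta_J^{-1}]$.

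The diagram $c^*X$ is equivalent to its bar construction, which in degree $n$ is the coproduct of the $h_{s_n}$ over the pairs $(s_0 \subseteq \dots \subseteq s_n,\ x \in X(c(s_0))_n)$. Replacing $h_s$ by the presheaf represented by $U_s$, we obtain a projectively cofibrant simplicial presheaf on $\cO(P)$. Its associated sheaf is $p^*X$ and its realisation is $|X|$. By Theorem~\ref{thm:lurie}, $p^*X \simeq \Sing_P|X|$, naturally in $X$.

\bigskip\noindent
(i) $\Leftrightarrow$ (ii). By Proposition~\ref{prop:one.step}, (i) holds if and only if, for every open $W$, the map of Kan complexes
\[
\varinjlim_{W'} \Sing_P|X|(W') \longrightarrow \varinjlim_{W'} \Sing_P|Y|(W')
\]
is a weak homotopy equivalence, where $W'$ ranges over the $J$-dense open subsets of $W$. A map of Kan complexes is a weak homotopy equivalence if and only if every lifting problem against $\partial\Delta^n \hookrightarrow \Delta^n$ can be solved up to a homotopy relative to $\partial\Delta^n$ \citep[Proposition 4.1]{DI}. The colimits are filtered, and both a problem and a solution involve only finite simplicial sets, so each is defined at some stage $W'$. Since a dense subset of a dense subset is dense, the resulting condition is (ii).

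\bigskip\noindent
(i) $\Leftrightarrow$ (iii). In this case $P$ is Polish. Running the first paragraph with a countable generating set of sieves gives a countable subset of $\Theta_J$ that generates the same localisation. It therefore cuts out the same subspace $P_J$. By Lemma~\ref{lem:baire}, $P_J$ is Polish and $\Shv(P)[\Theta_J^{-1}] \simeq \Shv(P_J)$. Now apply Theorem~\ref{thm:lurie} over $P_J$.
\end{proof}

We end by placing Jardine's weak equivalences in the same picture. The two homotopy theories differ exactly as a homotopy equivalence on each fibre differs from a homotopy equivalence over the base.

\begin{cor}
Suppose that $\cC$ is countable and that $J$ is generated by countably many sieves. Then $f : X \to Y$ is a local weak equivalence in the sense of Jardine if and only if $|f|_J$ restricts to a homotopy equivalence on the fibre over each point of $P_J$.
\end{cor}
\begin{proof}
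The local weak equivalences are the morphisms that become $\infty$-connective in $\Shv(\cC,J)$ \citep[\S 6.5.2]{HTT}. A conservative inverse image functor preserves and reflects this property, and in $\Shv(P_J)$ it can be checked on stalks. The fibre of $|X|_J$ over $t$ is a CW complex, namely the homotopy colimit of the $X(c(s))$ over the simplices $s \subseteq \supp t$. This is the stalk at $t$ of the inverse image of $X$.
\end{proof}

\end{document}
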